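\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}

\newcommand{\proof}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\fin}{$\Box$\par\medskip}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\EF}{\mathcal{G}_{\omega_1}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\I}{\forall}
\newcommand{\II}{\exists}
\newcommand{\se}{\subseteq}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\otp}{otp}
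\DeclareMathOperator{\cf}{cf}

\title{A universal Ehrenfeucht--Fra\"\i ss\'e game of length $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\EF(\ma,\mb)$ be the Ehrenfeucht--Fra\"\i ss\'e game of length $\omega_1$. Mekler, Shelah and V\"a\"an\"anen showed that it can be determined for all structures of cardinality at most $\aleph_2$, and that it can be determined whenever one side is the free abelian group of rank $\aleph_1$. We show that one fixed group simulates all these games, and we identify the set theory that two basic statements about them require.
\begin{atheorem}
There is a torsion-free abelian group $U$ of cardinality $2^{\aleph_0}$ such that every $\EF(\ma,\mb)$ is equivalent, for both players, to $\EF(U,G)$ for a group $G$ constructed explicitly from $\ma$ and $\mb$. ZFC proves that $\EF(U,G)$ is non-determined for some $G$. In particular, CH gives a non-determined game between structures of cardinalities $\aleph_1$ and $\aleph_3$.
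\end{atheorem}
\begin{atheorem}
The pressing down principle of Hyttinen, Shelah and V\"a\"an\"anen is equivalent to CH together with the determinacy of $\EF(\ma,\mb)$ for all $\ma$ and $\mb$ of cardinality at most $\aleph_2$.
\end{atheorem}
\begin{atheorem}
The statement that the second player wins $\EF(\ma,\mb)$ whenever almost all approximations of cardinality $\aleph_1$ to $\ma$ and $\mb$ are isomorphic holds if and only if $\omega_2$ is generically supercompact by $\sigma$-closed forcing.
\end{atheorem}
\end{abstract}

\section{Introduction.}

Throughout, $\ma$ and $\mb$ are structures for one relational vocabulary, with disjoint universes $A$ and $B$. Groups are abelian and are made into structures by the graph of addition. The game $\EF(\ma,\mb)$ has $\omega_1$ rounds. In each round $\I$ names an element of one structure and $\II$ names an element of the other. A play is won by $\II$ if these pairs form a partial isomorphism, and by $\I$ if they do not. To {\em win the game} means to have a winning strategy, and the game is {\em determined} if one of the players wins it.

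It is convenient to work with a wider class of games. A {\em system} is a pair $(X,R)$, where $X$ is uncountable and $R$ is a set of finite partial functions from $X$ to $X$ with $\emptyset\in R$. A {\em solution on} $Y\se X$ is a function $h:Y\to Y$ all of whose finite subsets are in $R$. In round $\alpha<\omega_1$ of the game $\SG(X,R)$, player $\I$ chooses $x_\alpha\in X$ and $\II$ chooses $y_\alpha\in X$. The play is won by $\II$ if all finite subsets of $\{(x_\alpha,y_\alpha):\alpha<\omega_1\}$ are in $R$. If $|X|=\aleph_1$, then $\II$ wins when there is a solution on $X$, and otherwise $\I$ wins by listing $X$.

Apart from the trivial case of countable structures, $\EF(\ma,\mb)$ is such a game. Take $X=A\cup B$, and let $R$ consist of the finite partial functions $e$ which send elements of each structure into the other and for which $\{(a,b)\in A\times B: e(a)=b\mbox{ or }e(b)=a\}$ is a partial isomorphism. The solutions on $Y$ are then the functions $f\cup f^{-1}$, where $f$ is an isomorphism between the substructures $\ma\cap Y$ and $\mb\cap Y$.

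There is a criterion for each player. The first is the familiar one of potential isomorphism; see \cite{NS} and \cite[Proposition 2]{MSV}.

\begin{proposition}\label{exists}
If some $\sigma$-closed forcing extension has a solution on $X$, then $\II$ wins $\SG(X,R)$. If $\II$ wins, then there is a solution on $X$ in every $\sigma$-closed extension in which $|X|=\aleph_1$.
\end{proposition}

\proof
Given a name for a solution, $\II$ decides its values along a descending sequence of conditions. Conversely, a play lost by $\II$ is lost at a countable stage. So a winning strategy of $\II$ remains winning in a $\sigma$-closed extension, where it can be applied to a list of $X$. \fin

For the second criterion let $\theta$ be a sufficiently large regular cardinal. We call $M\prec H(\theta)$ {\em approachable} if there is a surjection $u:\omega_1\to M$ with $u\rest\alpha\in M$ for all $\alpha<\omega_1$. Then $\omega_1\se M$, and every countable subset of $M$ is contained in a countable element of $M$. A function $f$ with $\dom f\se M$ is {\em amenable} if $f\rest a\in M$ for every countable $a\in M$.

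Amenable bijections are closed under composition and, by the covering property just noted, under inversion. If $X\in M$ is uncountable, listing $X\cap M$ in order of first appearance in $u$ gives an amenable bijection $\omega_1\to X\cap M$. If $|M|=\aleph_1$ and $M$ is {\em $\omega$-closed}, that is, closed under countable sequences, then $M$ is approachable and all partial functions from $M$ to $M$ are amenable.

\begin{proposition}\label{forall}
The following are equivalent:
\begin{description}
\item[(1)] $\I$ does not win $\SG(X,R)$.
\item[(2)] Every $z\in H(\theta)$ belongs to an approachable $M$ for which there is an amenable solution on $X\cap M$.
\end{description}
\end{proposition}

\proof
Assume (2) and let $\sigma$ be a strategy of $\I$. Take $M\ni\sigma$ and an amenable solution $h$ on $X\cap M$. Let $\II$ answer according to $h$. If the moves before round $\alpha$ are in $M$, they lie in a countable $a\in M$. The play up to $\alpha$ is then definable from $\sigma$, $\alpha$ and $h\rest a$. So it belongs to $M$, and so does the next move of $\I$. Thus $h$ is always applicable, and it defeats $\sigma$.

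Assume (1), fix $z$, and consider the following strategy of $\I$. In round $\alpha$ he chooses a countable $N_\alpha\prec H(\theta)$ and a surjection $u_\alpha:\omega\to N_\alpha$. He puts into $N_\alpha$ the sets $z$ and $X$, the play so far, and $\la u_\beta:\beta<\alpha\ra$. By bookkeeping he arranges that his moves list $X\cap M$, where $M=\bigcup_{\alpha<\omega_1}N_\alpha$. Concatenating the $u_\alpha$ shows that $M$ is approachable. Some play according to this strategy is won by $\II$, and it gives a solution on $X\cap M$. The solution is amenable because the proper initial segments of the play are in $M$. \fin

Mekler, Shelah and V\"a\"an\"anen \cite{MSV} constructed in ZFC a non-determined game between two structures of cardinality $\aleph_3$. They also proved two consistency results. If the non-stationary ideal on the ordinals of cofinality $\omega_1$ below $\omega_2$ has a $\sigma$-closed dense set of positive sets, then all games between structures of cardinality at most $\aleph_2$ are determined. After the Levy collapse of a supercompact cardinal, the free group $F(\omega_1)$ of rank $\aleph_1$ has determined games against structures of every cardinality. Hyttinen, Shelah and V\"a\"an\"anen \cite{HSV} replaced the ideal hypothesis by a pressing down principle, and showed that CH together with determinacy at $\aleph_2$ is equiconsistent with a weakly compact cardinal. Cox \cite{Cox} derived the statement about $F(\omega_1)$ from Martin's Maximum.

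These results leave open the games between a small structure and a large one. In particular, one may ask whether in the Levy collapse the theorem on $F(\omega_1)$ extends to all structures of cardinality $\aleph_1$. We show that it does not, there or in any other model of CH. The reason is that a single group $U$ of cardinality $2^{\aleph_0}$ simulates every system (Theorem~\ref{universal}), and so has a non-determined game (Theorem~\ref{nondet}).

The simulation also turns statements about games into combinatorial principles. We use it to show that under CH the pressing down principle is necessary for determinacy at $\aleph_2$ (Theorem~\ref{ideal}). This settles the determinacy problem under CH for every pair of cardinalities (Corollary~\ref{table}). Next we show that the analogue for $\aleph_1$ of Kueker's theorem on countable approximations is equivalent to the generic supercompactness of $\omega_2$ (Theorem~\ref{kueker}). The last section treats a large continuum. We do not know whether ZFC alone gives a structure of cardinality $\aleph_1$ with a non-determined game.

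Some of our tools are well known. Comparing an inverse system of groups with a system of its cosets is a method of Shelah (see for example \cite{Sh907}), and the construction at $\aleph_3$ in \cite{MSV} is close to it in spirit. The coding of endomorphisms by subgroups, and of subgroups by primes, is standard in abelian group theory (see \cite{Corner}). Hyttinen and Tuuri \cite{HT} showed under CH that a single structure of cardinality $\aleph_1$ can have non-isomorphic copies that are arbitrarily hard to distinguish from it. What is needed here in addition is that $U$ contain no information about the system being simulated, not even its cardinality.

Our set-theoretic notation is that of \cite{Jech}. We write $S^n_m$ for $\{\alpha<\omega_n:\cf\alpha=\omega_m\}$, and $\Q E$ for the rational vector space spanned by a torsion-free group $E$.

\section{Every game is equivalent to some $\EF(U,G)$.}

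In this section we attach to a system an extension of modules which splits when the system has a solution. The two ends of the extension will depend only on the set $X$, and not on $R$. The group $U$ will code the split extension for $X=\omega_1$.

We begin with the coding. A {\em diagram} is a free group $E$ together with a direct summand $K$ and two endomorphisms $\partial_0,\partial_1$ of $E$. Let $\Lambda=E\oplus E$, and let $\Lambda_0,\ldots,\Lambda_5$ be the subgroups
\[E\oplus 0,\quad 0\oplus E,\quad \{(e,e):e\in E\},\quad
\{(e,\partial_0e):e\in E\},\quad \{(e,\partial_1e):e\in E\},\quad K\oplus 0.\]
With $p_0,\ldots,p_5$ the first six primes, put
\[\Gamma(E)=\Lambda+\sum_{i\le 5}\Z[1/p_i]\Lambda_i\ \se\ \Q\Lambda .\]

\begin{lemma}\label{code}
Let $E$ and $E'$ be diagrams in an approachable $M$, with distinguished summands $K$ and $K'$.
\begin{description}
\item[(1)] If the diagrams $E\cap M$ and $E'\cap M$ are amenably isomorphic, then so are the groups $\Gamma(E)\cap M$ and $\Gamma(E')\cap M$.
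\item[(2)] If $\Gamma(E)\cap M\cong\Gamma(E')\cap M$, then there is a linear bijection $\Q E\cap M\to\Q E'\cap M$ which commutes with $\partial_0,\partial_1$ and maps $\Q K\cap M$ onto $\Q K'\cap M$.
\end{description}
\end{lemma}

\proof
(1) By elementarity $\Gamma(E)\cap M=(\Lambda\cap M)+\sum_i\Z[1/p_i](\Lambda_i\cap M)$, and similarly for $E'$. If $\psi$ is the given isomorphism, take the linear extension of $\psi\oplus\psi$. Its restriction to a countable set in $M$ is computed from the restriction of $\psi$ to another such set.

(2) Each $\Lambda/\Lambda_i$ is free. The image of $\Gamma(E)$ in $\Q(\Lambda/\Lambda_i)$ lies in the localization of $\Lambda/\Lambda_i$ at $p_i$, in which only $0$ is divisible by all powers of $p_i$. So the elements of $\Gamma(E)$ divisible by all powers of $p_i$ lie in $\Q\Lambda_i$. On the other hand, every element of $\Lambda_i\cap M$ is so divisible in $\Gamma(E)\cap M$. Therefore the infinitely $p_i$-divisible elements of $\Gamma(E)\cap M$ span $\Q\Lambda_i\cap M$.

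It follows that the given isomorphism extends to a linear bijection $\Q\Lambda\cap M\to\Q\Lambda'\cap M$ which respects all six subspaces. The first three force it to have the form $\psi\oplus\psi$. The next two show that $\psi$ commutes with $\partial_0$ and $\partial_1$, and the last that $\psi$ maps $\Q K\cap M$ onto $\Q K'\cap M$. \fin

If $r$ is a set of finite functions and $a$ is a set, let $r|a=\{e\in r:e\se a\times a\}$. For an uncountable set $X$ we define three free groups by giving their bases.
\begin{itemize}
\item The basis of $\Sigma(X)$ is the set $X^\omega$ of sequences $x:\omega\to X$.
\item The basis of $D(X)$ is the set of pairs $(x,r)$, where $x\in X^\omega$ and $r$ is any set of finite partial functions from $\ran x$ to $\ran x$.
\item The basis of $W(X)$ is the set of triples $(x,r,w)$, where $(x,r)$ is as above, $w:\ran x\to X$, and every finite subset of $w\cap(\ran x\times\ran x)$ is in $r$.
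\end{itemize}
Thus a triple is a countable piece of an arbitrary system on $X$, together with a piece of a solution. For $i<2$ let $(\partial_ix)(n)=x(2n+i)$, and put
\[\partial_i(x,r)=(\partial_ix,\ r|\ran\partial_ix),\qquad
\partial_i(x,r,w)=(\partial_ix,\ r|\ran\partial_ix,\ w\rest\ran\partial_ix).\]
These maps extend to endomorphisms of the three groups. The homomorphism $\pi:W(X)\to D(X)$ given by $\pi(x,r,w)=(x,r)$ commutes with them. Let $K(X)$ be its kernel. Let $E_0(X)$ be the diagram $\Sigma(X)\oplus K(X)$ with distinguished summand $K(X)$, and define
\[U=\Gamma(E_0(\omega_1)).\]

Now let $(X,R)$ be a system. The embedding $\iota:\Sigma(X)\to D(X)$ given by $\iota(x)=(x,R|\ran x)$ commutes with $\partial_0$ and $\partial_1$. Every $\iota(x)$ is in the range of $\pi$, since we may take $w$ with all values outside $\ran x$. Put $E(X,R)=\pi^{-1}[\iota\Sigma(X)]$ and $\rho=\iota^{-1}\pi$. We obtain an exact sequence
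\[0\longrightarrow K(X)\longrightarrow E(X,R)\stackrel{\rho}{\longrightarrow}\Sigma(X)\longrightarrow 0\]
whose maps commute with $\partial_0$ and $\partial_1$. Since $\Sigma(X)$ is free, $E(X,R)$ is a diagram with distinguished summand $K(X)$. Define
\[G(X,R)=\Gamma(E(X,R)).\]
Counting basis elements gives $|G(X,R)|=|X|^{\aleph_0}$ and $|U|=\aleph_1^{\aleph_0}=2^{\aleph_0}$.

A splitting of the sequence may use triples that belong to other systems, provided that they cancel under $\pi$. The next lemma says that it nevertheless contains a solution of the given system.

\begin{lemma}\label{split}
Let $M$ be approachable with $(X,R)\in M$. Suppose $\varphi:X^\omega\cap M\to\Q W(X)\cap M$ satisfies $\pi\varphi(x)=\iota(x)$ and $\varphi(\partial_ix)=\partial_i\varphi(x)$ for $i<2$. Then there is an amenable solution on $X\cap M$.
\end{lemma}

\proof
In this proof $x,y,z$ range over $X^\omega\cap M$. Let $\supp\varphi(x)$ be the finite set of triples occurring in $\varphi(x)$, and let $n(x)$ be its size. Note that $\supp\varphi(x)\se M$. Write $y\le x$ if $y=\partial x$ for some finite composition $\partial$ of $\partial_0$ and $\partial_1$. In that case
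\[\supp\varphi(y)\se\partial[\supp\varphi(x)].\]
Hence $n(y)\le n(x)$, and if equality holds then $\partial$ maps $\supp\varphi(x)$ bijectively onto $\supp\varphi(y)$.

Every countable subset of $X^\omega\cap M$ has an upper bound. Indeed, cover it by the range of a sequence $\la x_k:k<\omega\ra\in M$ of elements of $X^\omega$, and put $z(2^k(2m+1)-1)=x_k(m)$. Then $z\in M$ and $\partial_0\partial_1^kz=x_k$. Consequently the function $n$ is bounded. Fix $x^*$ at which it is maximal, and let
\[P=\{x:\partial_0x=x^*\}.\]
For $x\in P$ and $t\in\supp\varphi(x^*)$, let $t^x$ be the unique element of $\supp\varphi(x)$ with $\partial_0t^x=t$. Say that $t$ {\em works on} $P'\se P$ if $t^x$ has the form $(x,R|\ran x,w_x)$ for every $x\in P'$, and the functions $w_x$, $x\in P'$, are pairwise compatible.

\begin{claim}
Some $t\in\supp\varphi(x^*)$ works on $P$.
\end{claim}

There are finitely many $t$, and a failure of $t$ is witnessed by at most two elements of $P$. So it is enough to find a $t$ that works on a given finite non-empty $P'\se P$. Let $z$ be an upper bound of $P'$. Since $\pi\varphi(z)=\iota(z)$, some $s\in\supp\varphi(z)$ has the form $(z,R|\ran z,w)$. Suppose $x=\partial z\in P'$. As $n(z)=n(x)=n(x^*)$, we have
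\[\partial s=(x,R|\ran x,w\rest\ran x)\in\supp\varphi(x)\]
and
\[\partial_0\partial s=(x^*,R|\ran x^*,w\rest\ran x^*)\in\supp\varphi(x^*).\]
The last triple does not depend on $x$ or $\partial$; call it $t$. Then $t^x=\partial s$, so $t$ works on $P'$. This proves the claim.

\medskip
Take $t$ as in the claim and let $h=\bigcup_{x\in P}w_x$. Every countable subset of $X\cap M$ is contained in $\ran x$ for some $x\in P$, and every $w_x$ is in $M$. So $h$ is an amenable function from $X\cap M$ to itself. If $e\se h$ is finite, choose $x\in P$ with $\dom e\cup\ran e\se\ran x$. Then $e\se w_x\cap(\ran x\times\ran x)$, and hence $e\in R$. \fin

\begin{lemma}\label{local}
Let $M$ be approachable with $(X,R)\in M$, and let $G=G(X,R)$. The following are equivalent:
\begin{description}
\item[(1)] There is an amenable solution on $X\cap M$.
\item[(2)] There is an amenable isomorphism $U\cap M\to G\cap M$.
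\item[(3)] $U\cap M\cong G\cap M$.
\end{description}
\end{lemma}

\proof
(1) implies (2): Let $h$ be an amenable solution, and put
\[\varphi(x)=(x,R|\ran x,h\rest\ran x).\]
This defines an amenable homomorphism $\Sigma(X)\cap M\to E(X,R)\cap M$. It commutes with $\partial_0,\partial_1$, and $\rho\varphi$ is the identity. So $(s,k)\mapsto\varphi(s)+k$ is an amenable isomorphism of diagrams $E_0(X)\cap M\to E(X,R)\cap M$.

Next let $b:\omega_1\to X\cap M$ be an amenable bijection. The ordinals mentioned by a basis element of $\Sigma(\omega_1)\cap M$, $D(\omega_1)\cap M$ or $W(\omega_1)\cap M$ form a countable set in $M$. Renaming them by $b$ therefore gives a basis element over $X$ which is again in $M$, and $b^{-1}$ reverses the process. Renaming commutes with $\pi,\partial_0,\partial_1$. So it gives an amenable isomorphism $E_0(\omega_1)\cap M\to E_0(X)\cap M$. Compose the two isomorphisms and apply Lemma~\ref{code}(1).

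(2) implies (3) trivially.

(3) implies (1): Let $\psi:\Q E_0(\omega_1)\cap M\to\Q E(X,R)\cap M$ be given by Lemma~\ref{code}(2), and let $C=\psi[\Q\Sigma(\omega_1)\cap M]$. Then $C$ is a complement of $\Q K(X)\cap M$ and is closed under $\partial_0$ and $\partial_1$. By elementarity $\rho$ maps $\Q E(X,R)\cap M$ onto $\Q\Sigma(X)\cap M$. Hence it maps $C$ bijectively onto that space. The inverse of this bijection satisfies the hypothesis of Lemma~\ref{split}. \fin

\begin{theorem}\label{universal}
For every system $(X,R)$, each player wins $\SG(X,R)$ if and only if that player wins $\EF(U,G(X,R))$. In particular, every game $\EF(\ma,\mb)$ with $A\cup B$ uncountable is equivalent to a game between $U$ and a torsion-free group of cardinality $(|A|+|B|)^{\aleph_0}$.
\end{theorem}

\proof
For $\I$ this follows from Proposition~\ref{forall} and Lemma~\ref{local}. For $\II$, pass to a $\sigma$-closed extension in which $|X|^{\aleph_0}$ is collapsed to $\aleph_1$. No countable sequences of old sets are added, so the definitions of $U$ and $G(X,R)$ give the same groups there. All the sets involved now have cardinality $\aleph_1$. Hence the statement for $\I$, applied in the extension, says that there is a solution on $X$ if and only if $U\cong G(X,R)$. Now use Proposition~\ref{exists}. \fin

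\noindent{\bf Remark.}
As the proof shows, the same two groups simulate $(X,R)$ in every forcing extension without new countable sequences of ordinals. Under CH and for $\ma,\mb$ of cardinality $\aleph_1$, the group $G$ has cardinality $\aleph_1$, and $\ma\cong\mb$ holds exactly when $G\cong U$.

\section{A non-determined $\EF(U,G)$.}

Let $n$ be $2$ or $3$. By a {\em partial square on $\omega_n$} we mean a sequence $\la C_\alpha:\alpha\in S\ra$ such that $S\se S^n_1$ is stationary, each $C_\alpha$ is a club in $\alpha$ of order type $\omega_1$, and $C_\alpha\cap\gamma=C_\beta\cap\gamma$ whenever $\gamma<\min\{\alpha,\beta\}$ is a limit point of both $C_\alpha$ and $C_\beta$. Shelah \cite{Sh351} proved in ZFC that there is a partial square on $\omega_3$; see \cite[Lemma 15]{MSV}. The next lemma extracts the combinatorial part of the proof of \cite[Theorem 17]{MSV}.

\begin{lemma}\label{square}
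If there is a partial square on $\omega_n$, then $\SG(\omega_n,R)$ is non-determined for some $R$.
\end{lemma}

\proof
Let $L$ be the set of ordinals $\gamma$ which are limit points of some $C_\alpha$ with $\gamma<\alpha$. For such $\gamma$ the countable set $C_\gamma=C_\alpha\cap\gamma$ does not depend on $\alpha$. Put a finite partial function $e$ in $R$ if $\xi<e(\xi)\in L$ for all $\xi\in\dom e$, and $\gamma$ is a limit point of $C_{\gamma'}$ whenever $\gamma<\gamma'$ are values of $e$.

\begin{claim}
$\I$ does not win $\SG(\omega_n,R)$.
\end{claim}

Given a strategy $\sigma$ of $\I$, take $N\prec H(\theta)$ containing $\sigma$ and the partial square, with $N\cap\omega_n=\alpha\in S$. Let $\II$ answer $\xi<\alpha$ with the least limit point of $C_\alpha$ above $\xi$. Suppose the moves of the first $\beta$ rounds are below $\alpha$. They are then below some limit point $\gamma<\alpha$ of $C_\alpha$, and the play so far is definable from $\sigma,\beta,C_\gamma\in N$. Hence the next move of $\I$ is below $\alpha$. In this way $\II$ defeats $\sigma$.

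\begin{claim}
$\II$ does not win $\SG(\omega_n,R)$.
\end{claim}

For some $i<\omega_1$ the set
\[T=\{\gamma\in S^n_0:\gamma\notin L\mbox{ or }\otp C_\gamma=i\}\]
is stationary. Suppose a $\sigma$-closed extension has a solution $h$ on $\omega_n^V$. The sets $C_{h(\xi)}$ form a chain under end extension, so their union $C$ is a club in $\omega_n^V$. Every limit point $\gamma<\omega_n^V$ of $C$ is in $L$ and satisfies $C_\gamma=C\cap\gamma$. So at most one of these points is in $T$. This is impossible, because $\sigma$-closed forcing preserves stationary sets of ordinals of countable cofinality. The claim follows by Proposition~\ref{exists}. \fin

\begin{theorem}\label{nondet}
There is a torsion-free group $G$ of cardinality $\max\{\aleph_3,2^{\aleph_0}\}$ such that $\EF(U,G)$ is non-determined. Under CH, $|U|=\aleph_1$ and $|G|=\aleph_3$.
\end{theorem}

\proof
Apply Theorem~\ref{universal} to the system given by Lemma~\ref{square} for $n=3$. \fin

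\begin{corollary}
Martin's Maximum implies that $\EF(U,G)$ is non-determined for some $G$ with $|U|=|G|=\aleph_2$.
\end{corollary}

\proof
Martin's Maximum implies that $2^{\aleph_0}=\aleph_2$ \cite{FMS} and that there is a partial square on $\omega_2$ \cite{Sakai}. Apply Lemma~\ref{square} and Theorem~\ref{universal}. \fin

\section{Determinacy for cardinality $\aleph_2$ is a property of the non-stationary ideal.}

Let $S\se\omega_2$ and let $\mathcal{F}$ be a set of regressive functions on $\omega_2$. The {\em pressing down game} of \cite{HSV} is played as follows. In round $i<\omega_1$ player $\I$ chooses a function in $\mathcal{F}$. Then $\II$ chooses an unbounded set $S_i\se S\cap\bigcap_{j<i}S_j$ on which that function is constant. The play is won by $\II$ if all $\omega_1$ rounds are completed. The pressing down principle is the statement
\begin{description}
\item[(P)] $\II$ wins the pressing down game whenever $S\se S^2_1$ is stationary and $|\mathcal{F}|\le\aleph_2$.
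\end{description}
It follows from the ideal hypothesis $I^*(\omega)$ of \cite{MSV}. In \cite{HSV} it is shown to be consistent relative to a weakly compact cardinal, and to imply determinacy at $\aleph_2$. Here we prove the converse.

\begin{theorem}\label{ideal}
The following are equivalent:
\begin{description}
\item[(1)] The principle {\rm (P)}.
\item[(2)] CH holds, and $\EF(\ma,\mb)$ is determined whenever $|A|,|B|\le\aleph_2$.
\item[(3)] CH holds, and $\EF(U,G)$ is determined for every torsion-free group $G$ of cardinality $\aleph_2$.
\end{description}
\end{theorem}

\proof
(1) implies (2): Suppose $r_\alpha\in 2^\omega$, $\alpha<\omega_2$, are distinct. Let $\I$ play in round $n<\omega$ a regressive function that agrees on $S^2_1$ with $\alpha\mapsto r_\alpha(n)$. After $\omega$ rounds at most one ordinal is left, so (P) fails. Thus (P) implies CH.

For determinacy we repeat the argument of \cite{MSV,HSV}. Suppose $\I$ does not win $\SG(\omega_2,R)$. By Proposition~\ref{forall}, the set $S$ of $\alpha\in S^2_1$ for which there is a solution $h_\alpha$ on $\alpha$ is stationary. Let $f_\xi(\alpha)=h_\alpha(\xi)$ if $\xi<\alpha\in S$, and $f_\xi(\alpha)=0$ otherwise. When $\I$ plays $\xi$, player $\II$ applies a winning strategy in the pressing down game to $f_\xi$, and answers with the constant value obtained. Any finitely many rounds then agree with a single $h_\alpha$, so $\II$ wins.

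(2) implies (3), since $|U|=\aleph_1$ under CH.

(3) implies (1): We have $\aleph_2^{\aleph_0}=\aleph_2$. So by Theorem~\ref{universal}, $\SG(X,R)$ is determined whenever $|X|=\aleph_2$. Let $S\se S^2_1$ be stationary and let $\mathcal{F}=\{f_\xi:\xi<\omega_2\}$. Let $X$ be the set of countable partial functions from $\omega_2$ to $\omega_2$, and for $p\in X$ let
\[S_p=\{\alpha\in S: f_\xi(\alpha)=p(\xi)\mbox{ for all }\xi\in\dom p\}.\]
Put a finite partial function $e$ in $R$ if its values are pairwise compatible and, for each $q\in\dom e$, the function $e(q)$ has the same domain as $q$ and $S_{e(q)}$ is stationary.

Let $z\in H(\theta)$. By CH there is an $\omega$-closed $M\prec H(\theta)$ of cardinality $\aleph_1$ which contains $z$, $S$ and $\la f_\xi:\xi<\omega_2\ra$, and for which $\alpha=M\cap\omega_2\in S$. For $q\in X\cap M$ let
\[h(q)=\la f_\xi(\alpha):\xi\in\dom q\ra .\]
Since the $f_\xi$ are regressive, $h(q)\in M$. The set $S_{h(q)}$ belongs to $M$ and contains $\alpha$, so it is stationary. Thus $h$ is an amenable solution on $X\cap M$.

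By Proposition~\ref{forall}, $\I$ does not win $\SG(X,R)$. Hence $\II$ has a winning strategy $\tau$. Suppose that in the pressing down game $\I$ has played $f_{\xi_j}$ for $j\le i$. Then $\II$ submits to $\tau$ a function with domain $\{\xi_j:j\le i\}$, receives an answer $p_i$, and plays $S_{p_i}$. The $p_i$ increase, so these stationary sets decrease, and $\II$ wins. \fin

\begin{corollary}\label{table}
Assume CH and let $\aleph_1\le\kappa\le\lambda$. The statement that $\EF(\ma,\mb)$ is determined whenever $|A|=\kappa$ and $|B|=\lambda$ is true if $\lambda=\aleph_1$, equivalent to {\rm (P)} if $\lambda=\aleph_2$, and false if $\lambda\ge\aleph_3$.
\end{corollary}

\proof
Suppose we add to each of two structures uncountably many new elements, which satisfy a new unary predicate and no other relation. This does not affect who wins. So either side of a non-determined game can be enlarged, and the result follows from Theorems~\ref{nondet} and~\ref{ideal}. \fin

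\section{Kueker's theorem holds for $\aleph_1$ exactly when $\omega_2$ is generically supercompact.}

Kueker \cite{Kueker} proved that, in a countable vocabulary, $\II$ wins the game of length $\omega$ if and only if $\ma\cap Y\cong\mb\cap Y$ for a club of countable $Y\se A\cup B$. Thus unrelated isomorphisms between the small parts of two structures can always be replaced by one strategy. In this section we find out when this is so for length $\omega_1$.

For sets of cardinality $\aleph_1$, ``almost all'' may refer to clubs or to a game. In the {\em weak game} of Hyttinen and Kulikov \cite{HK}, each player picks an element of $A\cup B$ in each of $\omega_1$ rounds. The play is won by $\II$ if $\ma\cap Y\cong\mb\cap Y$, where $Y$ is the set of all elements picked. A winning strategy of $\II$ in $\EF(\ma,\mb)$ also wins the weak game.

The cardinal $\omega_2$ is {\em generically supercompact by $\sigma$-closed forcing} if for every $\lambda\ge\omega_2$ some $\sigma$-closed forcing adds an elementary embedding $j:V\to N$, with $N$ transitive, such that $\omega_2$ is the critical point, $j(\omega_2)>\lambda$ and $j[\lambda]\in N$. This holds after the Levy collapse of a supercompact cardinal to $\omega_2$. K\"onig \cite{Koenig} showed that it implies CH and is equivalent to a reflection principle for arbitrary games. The implication from (1) to (2) below is a routine reflection argument; the point of the theorem is that it can be reversed.

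\begin{theorem}\label{kueker}
The following are equivalent:
\begin{description}
\item[(1)] $\omega_2$ is generically supercompact by $\sigma$-closed forcing.
\item[(2)] If $\II$ wins the weak game on $\ma$ and $\mb$, then $\II$ wins $\EF(\ma,\mb)$.
\item[(3)] If $\ma\cap Y\cong\mb\cap Y$ for a club of $Y\in[A\cup B]^{\le\aleph_1}$, then $\II$ wins $\EF(\ma,\mb)$.
\item[(4)] CH holds, and so does {\rm (2)} for $\ma=U$ and all torsion-free groups $\mb$.
\end{description}
\end{theorem}

Since (3) does not assume CH, we need a second way of building structures. Let $I$ be a directed partial order, and let $\pi_{ij}:T_j\to T_i$, for $i\le j$ in $I$, be an inverse system of sets. For finite $s\se T_j$, let $\pi^*_{ij}(s)$ be the set of points of $T_i$ with an odd number of preimages in $s$. The maps $\pi^*_{ij}$ again form an inverse system. They preserve symmetric differences and the parity of $|s|$.

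The {\em parity pair} $\ma,\mb$ of the inverse system is defined as follows. The elements of $\ma$ are the pairs $(i,s)$ with $s\se T_i$ finite of even size. The elements of $\mb$ are the pairs with $s$ finite of odd size. Each structure has the equivalence relation of having the same first coordinate, and the partial order in which $(i,s)\le(j,t)$ means that $i\le j$ and $\pi^*_{ij}(t)=s$.

\begin{lemma}\label{parity}
Let $\ma,\mb$ be a parity pair.
\begin{description}
\item[(1)] Suppose $J\se I$, and the points $t_i\in T_i$, $i\in J$, satisfy $\pi_{ij}(t_j)=t_i$ for $i\le j$. Then $(i,s)\mapsto(i,s\mathbin{\triangle}\{t_i\})$ is an isomorphism between the parts of $\ma$ and $\mb$ with first coordinate in $J$.
\item[(2)] In any forcing extension in which $\ma\cong\mb$, there are finite sets $s_i\se T_i$ of odd size, $i\in I$, with $\pi^*_{ij}(s_j)=s_i$ for $i\le j$.
\end{description}
\end{lemma}

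\proof
Part (1) is immediate. For (2), the elements $(i,\emptyset)$ form a directed subset of $\ma$ which meets each equivalence class once. Its image $\{(i,s_i):i\in I\}$ has the same properties. Given $i\le j$, take $(k,s_k)$ above both $(i,s_i)$ and $(j,s_j)$. Then $\pi^*_{ij}(s_j)=\pi^*_{ik}(s_k)=s_i$. \fin

\noindent{\bf Proof of Theorem~\ref{kueker}.}\hspace{2mm}
We may ignore pairs of countable structures. Consider the following property of $\ma$ and $\mb$, for a fixed large $\theta$:
\begin{description}
\item[$(*)$] There is $z\in H(\theta)$ such that $\ma\cap M\cong\mb\cap M$ for every $\omega$-closed $M\prec H(\theta)$ of cardinality $\aleph_1$ with $z\in M$.
\end{description}
If $\II$ wins the weak game, then $(*)$ holds. To see this, let $z$ be a winning strategy and let $\I$ list $(A\cup B)\cap M$; the answers stay in $M$. Under CH the converse is true. Indeed, $\II$ can build during the play an increasing $\omega_1$-chain of models as in $(*)$ which absorbs the moves of $\I$, and pick all elements of $A\cup B$ in its union.

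\medskip
(1) implies (2): Assume $(*)$ and take $j:V\to N$ for $\lambda=|H(\theta)|$. In $N$ the set $M=j[H(\theta)]$ is an elementary submodel of $j(H(\theta))$ of cardinality $\aleph_1$, and it contains $j(z)$. It is $\omega$-closed, because the forcing adds no countable sequences from $H(\theta)$. Therefore $j(\ma)\cap M\cong j(\mb)\cap M$. Pulling back by $j$, we get $\ma\cong\mb$ in a $\sigma$-closed extension, and Proposition~\ref{exists} applies. Note also that $M$ contains all reals, so CH holds in $N$ and hence in $V$.

\medskip
(2) implies (3): Player $\II$ wins the weak game by listing the union of an increasing $\omega_1$-chain of members of the club which absorbs the moves of $\I$.

\medskip
(3) implies (1): Fix $\lambda\ge\omega_2$, and let $Z$ be the club of all $x\se\lambda$ with $\omega_1\se x$ and $|x|=\aleph_1$. Call a partition of $Z$ {\em regressive} if its cells are the non-empty fibres of a function $f$ with $f(x)\in x^{<\omega}$ for all $x\in Z$. Since $\omega\se x$, all countable partitions are regressive, and so is the coarsest common refinement of two regressive partitions. Let $I$ be the set of regressive partitions, directed by refinement. For $P\in I$ let $T_P$ be the set of stationary cells of $P$. The maps of the inverse system send a cell to the cell containing it. Let $\ma,\mb$ be the parity pair.

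\begin{claim}
$\ma\cap Y\cong\mb\cap Y$ for a club of $Y\in[A\cup B]^{\le\aleph_1}$.
\end{claim}

Let $M\prec H(\theta)$ have cardinality $\aleph_1$, with $\omega_1\se M$ and $\lambda\in M$. Put $x=M\cap\lambda$. For $P\in I\cap M$ let $t_P$ be the cell of $P$ containing $x$. If $f\in M$ defines $P$, then $f(x)\in M$, so $t_P\in M$. Since $x$ belongs to every club of $[\lambda]^{\le\aleph_1}$ in $M$, the cell $t_P$ is stationary. The map of Lemma~\ref{parity}(1), for $J=I\cap M$, now restricts to an isomorphism $\ma\cap M\to\mb\cap M$. The sets $M\cap(A\cup B)$ include a club, so the claim is proved.

\medskip
By (3) and Proposition~\ref{exists}, $\ma\cong\mb$ in a $\sigma$-closed extension. We work there. Take $\la s_P:P\in I\ra$ as in Lemma~\ref{parity}(2). Let $Y\se Z$ be in $V$, and let $P\in I$ be such that $Y$ is a union of cells of $P$. Define $\mu(Y)\in\Z/2\Z$ to be the parity of the number of members of $s_P$ contained in $Y$. This does not depend on $P$, since $I$ is directed and the $s_P$ cohere. The function $\mu$ is finitely additive, $\mu(Z)=1$, and $\mu$ vanishes on the non-stationary sets of $V$. A cell $Y$ of $P$ has $\mu(Y)=1$ exactly when $Y\in s_P$.

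Call $Y$ {\em null} if $\mu$ vanishes on all subsets of $Y$ in $V$. The null sets form a proper ideal. We find an atom, as in the proof of the \L o\'s--Eda theorem (see \cite{EM}).

\begin{claim}
Some non-null $Y_0$ is not the union of two disjoint non-null sets.
\end{claim}

Otherwise there are infinitely many disjoint non-null sets, and by shrinking them we get disjoint sets $Y_1,Y_2,\ldots$ with $\mu(Y_n)=1$. This sequence is in $V$, since the forcing is $\sigma$-closed. So the $Y_n$ are cells of a countable partition $P\in I$. They all belong to $s_P$, which is finite. This contradiction proves the claim.

\medskip
The set $Y_0$ has a subset with $\mu$-value $1$, and the rest of $Y_0$ is null. Hence $\mu(Y_0)=1$. The family
\[\mathcal{U}=\{Y\in\mathcal{P}(Z)^V: Y_0\setminus Y\mbox{ is null}\}\]
is an ultrafilter on $\mathcal{P}(Z)^V$ containing the clubs of $V$. Every $P\in I$ has a cell in $\mathcal{U}$. Indeed, refine $P$ so that $Y_0$ is a union of cells. Since $\mu(Y_0)=1$, one of these cells has $\mu$-value $1$, and it is in $\mathcal{U}$ by the choice of $Y_0$.

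Thus $\mathcal{U}$ is fine, and normal for functions in $V$. It is closed under all countable intersections, because countable partitions are regressive and countable sequences from $V$ lie in $V$. So the ultrapower of $V$ by $\mathcal{U}$ is well-founded. Let $j:V\to N$ be the resulting embedding. By fineness and normality the identity function represents $j[\lambda]$. Since $\omega_1\se x$ for $x\in Z$, we have $j(\omega_1)\se j[\lambda]$, so $j(\omega_1)=\omega_1$. Since $|x|=\aleph_1$, we have $j(\omega_2)>\lambda$. Hence the critical point is $\omega_2$, and (1) holds.

\medskip
We now know that (1)--(3) are equivalent and imply CH, so they imply (4).

\medskip
(4) implies (2): Suppose $\II$ wins the weak game on $\ma$ and $\mb$. Let $(X,R)$ be their system and let $G=G(X,R)$. Then $(*)$ holds for $\ma$ and $\mb$. By Lemma~\ref{local} it holds for $U$ and $G$. By CH, $\II$ wins the weak game on $U$ and $G$, and by (4) $\II$ wins $\EF(U,G)$. Theorem~\ref{universal} shows that $\II$ wins $\EF(\ma,\mb)$. \fin

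\noindent{\bf Remark.}
A parity pair has two binary relations, so in (2) and (3) it is enough to consider that vocabulary.

\section{A non-determined $\EF(\ma,\mb)$ of cardinality $\aleph_2$ when the continuum is large.}

If $2^{\aleph_0}>\aleph_2$, then $U$ is no smaller than the structures of \cite[Theorem 17]{MSV}. In that case a mild hypothesis gives non-determinacy at $\aleph_2$ itself. It says that Shelah's ideal $I[\omega_2]$ \cite{Sh351} contains a stationary subset of $S^2_1$:
\begin{description}
\item[(A)] There are a sequence $\la a_\eta:\eta<\omega_2\ra$ of countable subsets of $\omega_2$ and a stationary $S\se S^2_1$ such that each $\alpha\in S$ has a cofinal subset of order type $\omega_1$ whose proper initial segments are among $\{a_\eta:\eta<\alpha\}$.
\end{description}
Mitchell \cite{Mitchell} showed that (A) can fail. Its failure is equiconsistent with the existence of a cardinal $\kappa$ which is $\kappa^+$-Mahlo.

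\begin{theorem}\label{large}
Assume {\rm (A)} and $2^{\aleph_0}>\aleph_2$. Then $\EF(\ma,\mb)$ is non-determined for some $\ma$ and $\mb$ of cardinality $\aleph_2$.
\end{theorem}

\proof
Let $T$ be the set of all initial segments of the sets $a_\eta$, so that $|T|\le\aleph_2$. For $\xi<\omega_2$ let $T_\xi=\{a\in T:|a\setminus\xi|=1\}$. For $\xi\le\zeta$ and $a\in T_\zeta$, let $\pi_{\xi\zeta}(a)$ be the shortest initial segment of $a$ not contained in $\xi$. The parity pair $\ma,\mb$ of this inverse system has cardinality $\aleph_2$.

\begin{claim}
$\I$ does not win $\EF(\ma,\mb)$.
\end{claim}

Given a strategy $\sigma$ of $\I$, take $N\prec H(\theta)$ containing $\sigma$ and $\la a_\eta:\eta<\omega_2\ra$, with $N\cap\omega_2=\alpha\in S$. Let $c\se\alpha$ be the cofinal set given by (A). For $\xi<\alpha$ let $t_\xi$ be the shortest initial segment of $c$ not contained in $\xi$. Then $t_\xi\in T_\xi\cap N$. Let $\II$ follow the isomorphism of Lemma~\ref{parity}(1) for $J=\alpha$. If the first coordinates played before round $\beta$ are below $\alpha$, they are below some $\zeta<\alpha$. The play so far is then definable from $\sigma,\beta,t_\zeta\in N$, so the next move of $\I$ is in $N$. Thus $\II$ defeats $\sigma$.

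\begin{claim}
$\II$ does not win $\EF(\ma,\mb)$.
\end{claim}

Otherwise a $\sigma$-closed extension has sets $s_\xi$ as in Lemma~\ref{parity}(2). The sizes $|s_\xi|$ do not decrease, and $\omega_2^V$ still has uncountable cofinality. So they are constant on a final segment, and there the maps $\pi_{\xi\zeta}$ are bijections $s_\zeta\to s_\xi$. Following one element along these bijections and taking the union, we get a cofinal $c\se\omega_2^V$ with $c\cap\xi\in T$ for all $\xi<\omega_2^V$. The order type of $c$ is at most $\omega_1$, so $c\notin V$.

Work in $V$ below a condition which forces these facts about a name $\dot c$. No condition decides all of $\dot c$. So we can choose conditions $q_v$ and ordinals $\xi_v$, for $v\in 2^{<\omega}$, such that $q_{v0}$ and $q_{v1}$ extend $q_v$ and decide ``$\xi_v\in\dot c$'' in opposite ways. Let $\xi<\omega_2$ be above all the $\xi_v$. For each $r\in 2^\omega$, take a lower bound of $\{q_{r\rest n}:n<\omega\}$ which decides $\dot c\cap\xi$. This gives $2^{\aleph_0}$ distinct elements of $T$, a contradiction. \fin

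\begin{corollary}
Assume {\rm (A)}. Determinacy for all structures of cardinality $\aleph_2$ implies $2^{\aleph_0}\le\aleph_2$. Whatever the size of the continuum, there is a non-determined $\EF(\ma,\mb)$ with $|A|\le\aleph_2$ and $|B|\le\aleph_3$.
\end{corollary}

\proof
Use Theorem~\ref{large} if $2^{\aleph_0}>\aleph_2$, and Theorem~\ref{nondet} otherwise. \fin

\noindent{\bf Remark.}
One case of the problem remains open: is it consistent that $\EF(\ma,\mb)$ is determined for all $\ma$ of cardinality $\aleph_1$ and all $\mb$? By Theorem~\ref{nondet}, CH would have to fail in such a model.

\begin{thebibliography}{99}

\bibitem{Corner} A. L. S. Corner, Endomorphism algebras of large modules with distinguished submodules, {\em J. Algebra} 11 (1969), 155--185.

\bibitem{Cox} S. Cox, Filtration games and potentially projective modules, arXiv:2010.00184.

\bibitem{EM} P. Eklof and A. Mekler, {\em Almost Free Modules: Set-theoretic Methods}, revised edition, North-Holland, 2002.

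\bibitem{FMS} M. Foreman, M. Magidor and S. Shelah, Martin's Maximum, saturated ideals, and non-regular ultrafilters I, {\em Ann. of Math.} 127 (1988), 1--47.

\bibitem{HK} T. Hyttinen and V. Kulikov, Weak Ehrenfeucht--Fra\"\i ss\'e games, {\em Trans. Amer. Math. Soc.} 363 (2011), 3309--3334.

\bibitem{HSV} T. Hyttinen, S. Shelah and J. V\"a\"an\"anen, More on the Ehrenfeucht--Fra\"\i ss\'e game of length $\omega_1$, {\em Fund. Math.} 175 (2002), 79--96.

\bibitem{HT} T. Hyttinen and H. Tuuri, Constructing strongly equivalent nonisomorphic models for unstable theories, {\em Ann. Pure Appl. Logic} 52 (1991), 203--248.

\bibitem{Jech} T. Jech, {\em Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Koenig} B. K\"onig, Generic compactness reformulated, {\em Arch. Math. Logic} 43 (2004), 311--326.

\bibitem{Kueker} D. Kueker, Countable approximations and L\"owenheim--Skolem theorems, {\em Ann. Math. Logic} 11 (1977), 57--103.

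\bibitem{MSV} A. Mekler, S. Shelah and J. V\"a\"an\"anen, The Ehrenfeucht--Fra\"\i ss\'e-game of length $\omega_1$, {\em Trans. Amer. Math. Soc.} 339 (1993), 567--580.

\bibitem{Mitchell} W. Mitchell, $I[\omega_2]$ can be the nonstationary ideal on ${\rm Cof}(\omega_1)$, {\em Trans. Amer. Math. Soc.} 361 (2009), 561--601.

\bibitem{NS} M. Nadel and J. Stavi, $L_{\infty\lambda}$-equivalence, isomorphism and potential isomorphism, {\em Trans. Amer. Math. Soc.} 236 (1978), 51--74.

\bibitem{Sakai} H. Sakai, Partial square at $\omega_1$ is implied by MM but not by PFA, {\em Fund. Math.} 215 (2011), 109--131.

\bibitem{Sh351} S. Shelah, Reflecting stationary sets and successors of singular cardinals, {\em Arch. Math. Logic} 31 (1991), 25--53.

\bibitem{Sh907} S. Shelah, EF-equivalent not isomorphic pair of models, {\em Proc. Amer. Math. Soc.} 136 (2008), 4405--4412.

\end{thebibliography}

\end{document}
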